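\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\def\Rm{\operatorname{Rm}}
\def\Ric{\operatorname{Ric}}
\def\AVR{\operatorname{AVR}}
\def\II{\mathrm{II}}
\def\p{\partial}
\def\e{\epsilon}

\begin{document}

\title[Average quadratic curvature decay]{Three-manifolds with nonnegative Ricci curvature and average quadratic curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove by Ricci flow that a complete noncompact simply connected three-manifold with nonnegative Ricci curvature has maximal volume growth if its scalar curvature decays quadratically on average along one sequence of radii. The resulting bound for the asymptotic volume ratio is sharp. The main step is a local existence theorem for the Ricci flow in which a bound for the mean scalar curvature of a single ball, not assumed to be small, replaces the usual lower bound for the volume.
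\end{abstract}

\maketitle

\section{Introduction}

Averages of the scalar curvature over geodesic balls have long been used in the uniformization of open K\"ahler manifolds. Let $R$ denote the scalar curvature of a Riemannian manifold $(M^n,g)$ and $V(x,r)$ the volume of $B(x,r)$. When $g$ is complete with $\Ric\ge0$, the asymptotic volume ratio is $\AVR=\lim_{r\to\infty}V(x,r)/\omega_nr^n$, and maximal volume growth means that $\AVR>0$.

\begin{defn}
The average curvature of $B(x,r)$ is the scale invariant quantity
\[
k(x,r)=\frac{r^2}{V(x,r)}\int_{B(x,r)}|R|\,dV .
\]
\end{defn}

By work of Ni, Ni--Tam and Liu, a complete noncompact K\"ahler manifold of complex dimension at least two with quasi-positive bisectional curvature has maximal volume growth exactly when $k$ is bounded; see \cite{Liu2016} and \cite[Theorem 1.1]{CLL}. Chan, Lee and Li \cite{CLL} asked for a Riemannian counterpart, with particular attention to three-manifolds with $\Ric\geq 0$. That maximal volume growth bounds $k$ is a case of \cite[Conjecture 2.18]{Naber}, and is not discussed here. Our subject is the other implication, that a bound for $k$ prevents collapsing.

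Reiris \cite{Reiris} proved this on $\mathbb R^3$ when $\Ric\ge0$ and the curvature decays quadratically pointwise. For average decay it was proved in \cite{CLL} under nonnegative sectional curvature, see also \cite{Hu}. Chan and Lee \cite{CL} then treated nonnegative complex sectional curvature in all dimensions, which in dimension three is the same hypothesis. The proofs in \cite{CLL,CL} rest on the convex exhaustion of Cheeger and Gromoll. Under $\Ric\geq 0$ this tool is not available, and the integral of $R$ can behave quite differently \cite{HaoZhu,Xu2026}. In that setting \cite[Theorem 1.5]{CLL} shows that $M^3$ is flat if $k(p,r)\to0$. We prove the implication for all three-manifolds with $\Ric\ge0$, and we need the bound only along a sequence of radii.

\begin{thm}\label{main}
Let $(M^3,g)$ be complete and noncompact with $\Ric\ge0$. Suppose that for some $p\in M$,
\[
k_\infty:=\liminf_{r\to\infty}k(p,r)<\infty .
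\]
Then the universal cover of $M$ has maximal volume growth. If $M$ is simply connected, or if $\Ric>0$ at one point, then
\begin{equation}\label{sharp}
\AVR(g)\ge\frac{6}{6+k_\infty}.
\end{equation}
If $k_\infty=0$, then $M$ is flat, whatever its fundamental group.
\end{thm}

The product of a circle with an asymptotically conical convex surface shows that one has to pass to the cover. Equality holds in \eqref{sharp} for manifolds with a pole, by the formula of Xu \cite{Xu2024}. We do not know whether the first assertion holds for weakly PIC1 manifolds of dimension $n\ge4$; our argument uses the Gauss--Bonnet theorem twice.

The proof follows the plan of He and Lee \cite{HL}. They localize the maximum principle under a provisional bound $|\Rm|\le a/t$, with an error of high order in $t$. The conditions preserved in this way return a curvature bound independent of $a$. The induction of Hochard \cite{Hochard} and Simon--Topping \cite{ST2} then produces a flow, which is immortal by scaling. In \cite{HL} maximal volume growth is the input of this scheme. Here it is the output, so all estimates have to allow collapsing.

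In section 2 we show that a bound for $k$ is preserved both in time and on passing to smaller balls. The first statement is an $L^1$ form of the localization in \cite{HL}. The second comes from a volume comparison with exponent two in place of three. Its proof uses level sets of harmonic functions as in Stern \cite{Stern} and Munteanu--Wang \cite{MW}. Quadratic volume growth at infinity was already derived by a level set method in the proof of \cite[Theorem 1.5]{CLL}. It gives a contradiction when $k\to0$, but not when $k$ is merely bounded.

In section 3 we obtain the curvature bound independent of $a$. The blow-up sequence may collapse, and we show that suitable covers of it have Euclidean volume growth. In section 4 we construct a Ricci flow with $|\Rm|\le a/t$ on any ball with Ricci curvature bounded below and $k$ bounded above, see Theorem \ref{RF}. Theorem \ref{main} is deduced in section 5.

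\section{Preservation of average curvature bounds}

All manifolds are connected and three-dimensional, and need not be complete unless we say so. The letters $C,c$ stand for positive absolute constants, and $C_a$ for constants depending only on $a$. Along a Ricci flow, a subscript $t$ refers to $g(t)$, and $\Box=\p_t-\Delta$. We use the shrinking balls lemma of \cite{ST1} in the following form.

\begin{lma}\label{sbl}
If $B_0(x,r)\Subset N$ and $|\Rm|\le a/t$ on $B_0(x,r)\times(0,T]$, then $B_t(x,r-C\sqrt{at})\subset B_0(x,r)$ for $t\le T$.
\end{lma}

In the next theorem it is essential that the constant in the conclusion does not depend on $a$.

\begin{thm}\label{time}
For $a,K\ge1$ there is $\tau(a,K)>0$ with the following property. Let $(N,g(t))$, $t\in[0,T]$, be a Ricci flow with $B_0(x,100)\Subset N$. Assume that
\begin{enumerate}
\item $|\Rm|\le a/t$ and $\Ric\ge-1$ on $B_0(x,100)\times(0,T]$;
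\item $k_0(x,1)\le K$.
\end{enumerate}
Then $k_t(y,\frac1{10})\le CK$ for all $y\in B_0(x,\frac1{10})$ and $t\le \min(T,\tau)$.
\end{thm}

\begin{proof}
Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $\Ric$. In an evolving orthonormal frame $\Box R_{ij}=2R_{ikjl}R_{kl}$, so in the barrier sense
\begin{align*}
\Box(\lambda_1+\lambda_2)&\le(\lambda_1+\lambda_2-\lambda_3)(\lambda_1+\lambda_2)+2\lambda_3^2\\
&=R(\lambda_1+\lambda_2)-2\lambda_3(\lambda_1+\lambda_2-\lambda_3).
\end{align*}
Put $f=\lambda_1+\lambda_2+3\ge1$. As $\lambda_3\ge-1$, we obtain
\begin{equation}\label{f}
\Box f\le(R+11)f,\qquad \tfrac13|R|\le f\le|R|+4 .
\end{equation}
Since $f$ is locally semiconvex, the first inequality also holds for distributions. The term $Rf$ will cancel against $\p_t\,dV=-R\,dV$, so we need a cutoff function for the operator $\p_t+\Delta$.

\begin{claim}\label{cutoff}
For $t\le\tau(a)$ there is a function $u$ on $B_0(x,2)$, continuous for $t\geq0$ and smooth for $t>0$, with
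\[
|u-d_0(x,\cdot)|\le C_a\sqrt t,\qquad|\nabla u|\le C_a,\qquad|\p_tu|+|\Delta u|\le C_a/\sqrt t .
\]
\end{claim}

\begin{proof}[Proof of claim]
Choose a smooth domain $\Omega$ between $B_0(x,3)$ and $B_0(x,4)$. Solve $\Box u=0$ on $\Omega$ with $u=d_0(x,\cdot)$ on the parabolic boundary. Fix $y\in B_0(x,2)$ and write $d_t=d_t(y,\cdot)$. On $\Omega$ we have $d_0\le d_t+C_a\sqrt t$ by Lemma \ref{sbl}, and
\[
\Box d_t^2\ge-C_a(1+d_t/\sqrt t)
\]
in the barrier sense. The last inequality is \cite[Lemma 8.3]{P} where $d_t\ge\sqrt t$. Elsewhere it follows from (1) and Laplacian comparison. Hence $\Phi=(d_t^2+t)^{1/2}+C_a\sqrt t$ is a supersolution which dominates $d_0$, and the maximum principle gives $|u-d_0(x,y)|\le\Phi$.

In particular $|u-d_0(x,y)|\le C_a\sqrt t$ on $B_t(y,\sqrt{t/a})\times[t/2,t]$. Pull this region back by the exponential map of $g(t)$. Shi's estimates \cite{Shi} and interior parabolic estimates give the derivative bounds at $(y,t)$.
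\end{proof}

Let $W=1-u-\Lambda\sqrt t$, where $\Lambda=\Lambda(a)$ is so large that $W\le1-d_0(x,\cdot)$ and $(\p_t+\Delta)W\le-5|\nabla W|^2/\sqrt t$. Then $\phi=W_+^6$ vanishes outside $B_0(x,1)$, and
\[
(\p_t+\Delta)\phi\le30W_+^4|\nabla W|^2\Big(1-\frac{W}{\sqrt t}\Big)\le C_at^2 .
\]
This error vanishes fast enough to absorb the bound $f\le C_a/t$. With $V=V_0(x,1)$, we get from \eqref{f} that
\[
\frac d{dt}\int f\phi\,dV_t\le11\int f\phi\,dV_t+C_atV .
\]
Initially the integral is at most $(K+4)V$. For $t\le\tau(a)$ we have $W\ge\frac14$ on $B_0(x,\frac12)$, and therefore
\[
\int_{B_0(x,1/2)}|R|\,dV_t\le CKV .
\]
It follows that the $g(t)$-volume of $B_0(y,\frac1{20})$ is at least $cV-CKtV$, which is at least $cV/2$ for $t\le\tau(a,K)$. For such $t$ we may also assume $B_0(y,\frac1{20})\subset B_t(y,\frac1{10})\subset B_0(x,\frac12)$. The theorem follows.
\end{proof}

We turn to smaller balls in a fixed metric. We shall write $B_s$, $V(s)$ and $d$ for $B(x,s)$, $V(x,s)$ and $d(x,\cdot)$.

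\begin{thm}\label{quadratic}
There are absolute constants $\theta,\e\in(0,1)$ such that the following holds. Suppose
\begin{equation}\label{standing}
B_{10r_0}\Subset M,\qquad\p B_{10r_0}\ne\emptyset,\qquad\Ric\ge-\e r_0^{-2}\ \text{ on }B_{10r_0}.
\end{equation}
If $r\le r_0$ satisfies $V(r)\le\e r^3$ and $\int_{B_{r_0}}|R|\le\e r$, then
\[
\frac{V(r)}{r^2}\ge\theta\,\frac{V(r_0)}{r_0^2}.
\]
\end{thm}

\begin{proof}
We choose $\theta$ small and then $\e$ small in terms of $\theta$. The constants $C,c$ below depend on neither.

Suppose the conclusion fails, and put $q(s)=V(s)/s^2$. Take a shortest interval $[b,b']\subset[r,r_0]$ with $q(b)\le\theta q(b')$. Then $q(b)=\theta q(b')$, and $q(b)\le q\le q(b')$ on the interval. Rescale so that $b'=1$ and let $V=V(1)$. Thus
\begin{equation}\label{pinch}
V(b)=\theta Vb^2,\qquad \theta Vs^2\le V(s)\le Vs^2\quad(b\le s\le1).
\end{equation}
Volume comparison gives $b^3V/2\le V(b)\le2\e b^3$. Together with the hypothesis on $R$, this yields
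\begin{equation}\label{small}
b\le2\theta,\qquad V\le\frac{2\e b}\theta,\qquad\int_{B_1}|R|\le\e b .
\end{equation}

For $s\le1$ let $G_s$ be the minimal positive Green function of $B_s$ with pole $x$, and let $G=G_1$. Volume doubling and the Poincar\'e inequality give the standard bounds (see \cite[Chapter 5]{SC})
\[
G_s\ge\frac{cs^2}{V(s)}\ \text{ on }B_{s/2},\qquad G_s\le\frac{Cs^2}{V(s)}\ \text{ on }B_s\setminus B_{s/8}.
\]
For the upper bound one uses that the first Dirichlet eigenvalue of $B_s$ is at least $cs^{-2}$, because $\p B_{10}\ne\emptyset$. By minimality $G\ge\inf_{B_s}G+G_s$ on $B_s$, so
\begin{equation}\label{drop}
\inf_{B_{s/2}}G\ge\inf_{B_s}G+\frac{cs^2}{V(s)} .
\end{equation}
For $s\le\frac12$, the function $G_{2s}-G_s$ is harmonic on $B_s$ and lies between $0$ and $Cs^2/V(s)$. At a point with $d\le\frac12$, choose a dyadic $s$ with $s/4<d\le s/2$. Write $G$ as $G_s$ plus a sum of such differences, and apply the gradient estimate of \cite{CY} to each term. Using \eqref{pinch}, and summing \eqref{drop} over dyadic scales, we find
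\begin{equation}\label{green}
|\nabla G|\le\frac C{\theta Vd},\qquad G\ge\frac cV\log\frac1d\qquad\text{where }b\le d\le\tfrac14 .
\end{equation}

Fix $l_-=C/V$ larger than the supremum of $G$ outside $B_{1/4}$, and let $l_+=\inf_{B_b}G$. By \eqref{drop} there is an absolute $c_0>0$ with
\[
l_+\ge\inf_{B_{2b}}G+\frac{2c_0}{\theta V}.
\]
For small $\theta$ this gives $l_+-l_-\ge c_0/(\theta V)$. The set $D=\{l_-<G<l_+\}$ lies in $B_{1/4}\setminus B_b$.

The infimum of $G$ over $B_{2b}$ is its value at some $z\in\p B_{2b}$. By \eqref{green}, the function $\max(l_-,\min(G,l_+))$ is at most $l_+-c_0/(\theta V)$ on $B(z,cb)$, while it equals $l_+$ on $B_b$. The Poincar\'e inequality on $B_{3b}$ now gives
\begin{equation}\label{lower}
\int_D|\nabla G|^3\ge\frac{cV(b)}{(\theta Vb)^3}=\frac c{\theta^2V^2b}.
\end{equation}
We will contradict this, for small $\theta$, by proving
\begin{equation}\label{upper}
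\int_D|\nabla G|^3\le\frac C{\theta V^2b}.
\end{equation}

For a regular value $l\in(l_-,l_+)$, the level set $\Sigma_l=\{G=l\}$ is a closed surface, possibly disconnected, with $\int_{\Sigma_l}|\nabla G|=1$. Denote its area by $|\Sigma_l|$, and put
\[
w(l)=\int_{\Sigma_l}|\nabla G|^2,\qquad E=\Big\{l:\int_{\Sigma_l}(|R|+2\e)\ge2\pi\Big\}.
\]
H\"older's inequality gives $w^{-2}\le\int_{\Sigma_l}|\nabla G|^{-1}$. From the coarea formula, \eqref{pinch}, \eqref{small} and \eqref{green} we obtain
\begin{equation}\label{four}
w\le\frac C{\theta Vb},\qquad\int_{l_-}^{l_+}\frac{dl}{w^{2}}\le V,\qquad\int_{l_-}^{l_+}|\Sigma_l|\,dl\le\frac C\theta,\qquad|E|\le\frac{C\e}{\theta V}.
\end{equation}
On $D\cap\{G<2l_-\}$ we have $d\ge c$ by \eqref{green}, hence $|\nabla G|\le CG$. So there is an absolute $C_1\ge1$ such that $w\le C_1/V$ near $l_-$.

\begin{claim}\label{ode}
In the sense of distributions on $(l_-,l_+)$,
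\[
w''\ge\mathbf 1_{E^c}\min\Big(\frac{w'^2}w,\,2\pi\Big)-2\e|\Sigma_l| .
\]
\end{claim}

\begin{proof}[Proof of claim]
Let $\nu$, $\II$, $H$ and $K_\Sigma$ be the unit normal, second fundamental form, mean curvature and Gauss curvature of $\Sigma_l$. By Bochner's formula, $\Delta|\nabla G|+\e|\nabla G|$ is a nonnegative measure, and $\Delta|\nabla G|\ge(|\II|^2+\Ric(\nu,\nu))|\nabla G|$ where $\nabla G\ne0$. For a test function $\psi$ we have $\int\psi''w\,dl=\int|\nabla G|\,\Delta(\psi\circ G)$. Hence, by Sard's theorem,
\[
w''\ge I(l):=\int_{\Sigma_l}\big(|\II|^2+\Ric(\nu,\nu)\big)\ge\frac12\int_{\Sigma_l}H^2-\e|\Sigma_l| .
\]
This suffices if $l\in E$ or if $\int H^2\ge4\pi$. In the remaining case, the Gauss equation
\begin{equation}\label{gauss}
2K_\Sigma=R-2\Ric(\nu,\nu)+H^2-|\II|^2
\end{equation}
gives $4\pi\chi(\Sigma_l)\le\int(|R|+2\e+\frac12H^2)<4\pi$, so $\chi(\Sigma_l)\le0$. Using \eqref{gauss} again,
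\[
I(l)=\int_{\Sigma_l}\big(H^2+R-\Ric(\nu,\nu)\big)-4\pi\chi(\Sigma_l)\ge\int_{\Sigma_l}H^2-2\e|\Sigma_l| .
\]
Finally $|w'|=\big|\int H|\nabla G|\big|$ at regular values, so $\int H^2\ge w'^2/w$.
\end{proof}

In particular $w$ extends continuously, and $w'$ is the sum of a nondecreasing function and an absolutely continuous one. Let $l_2$ be the first level at which $w=2C_1/V$, or $l_2=l_+$ if there is none. By \eqref{four},
\begin{equation}\label{first}
l_2-l_-\le\frac{4C_1^2}V,\qquad\int_{l_-}^{l_2}w\,dl\le\frac{8C_1^3}{V^2}.
\end{equation}
Suppose $l_2<l_+$, and let $h=w'/w$, taken right continuous. Before $l_2$ the function $w$ increases from $C_1/V$ to $2C_1/V$. So there is $l_1<l_2$ with $w(l_1)\ge1/V$ and $h(l_1)\ge2c_1V$, where $c_1=\log2/(8C_1^2)$.

We assert that $h>c_1V$ on $[l_1,l_+)$. Otherwise, since $h$ has no downward jumps, there is a first interval on which it descends from $2c_1V$ to $c_1V$ while staying between these values. On that interval $w\ge1/V$, and $h^2w\le CV/(\theta b)\le C\e/\theta^2\le2\pi$. There Claim \ref{ode} gives
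\[
h'=\frac{w''}w-h^2\ge-V^2\mathbf 1_E-2\e V|\Sigma_l| .
\]
By \eqref{four}, $h$ then decreases by at most $C\e V/\theta$. This is less than $c_1V$ for small $\e$, which proves the assertion. Consequently
\[
\int_{l_1}^{l_+}w\,dl\le\frac{\sup w}{c_1V}\le\frac C{\theta V^2b}.
\]
As $\int_D|\nabla G|^3=\int w\,dl$, this and \eqref{first} prove \eqref{upper}.
\end{proof}

The constants $\theta$ and $\e$ are fixed from now on.

\begin{defn}
Let $K\ge1$. A ball $B(x,r)$ is $K$-controlled if $V(x,r)\ge r^3/K$ or $k(x,r)\le K$.
\end{defn}

\begin{cor}\label{scales}
Assume \eqref{standing} and that $B(x,r_0)$ is $K$-controlled. Then for each $r\le r_0$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $V(r)\ge r^3/(CK)$;
\item[(ii)] $V(r)/r^2\ge\theta V(r_0)/r_0^2$ and $k(x,r)\le K/\theta$.
\end{enumerate}
In particular $B(x,r)$ is $CK$-controlled.
\end{cor}

\begin{proof}
Scale so that $r_0=1$, and put $r_1=KV(1)/\e$. If $r_1\ge1$, then (i) follows from volume comparison. Otherwise $V(1)<1/K$, so $\int_{B_1}|R|\le KV(1)=\e r_1$. For $r_1\le r\le1$, Theorem \ref{quadratic} shows that $V(r)\ge\e r^3$ or $V(r)\ge\theta V(1)r^2$. These give (i) and (ii) respectively. At $r=r_1$ both imply $V(r_1)\ge\theta\e r_1^3/K$, so (i) holds for $r\le r_1$ by volume comparison.
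\end{proof}

\section{Curvature estimates}

We first collect the known facts that we need about three-dimensional Ricci flows $(N,g(t))$.

\begin{lma}\label{known}\leavevmode
\begin{enumerate}
\item[(a)] \cite[Lemma 2.2]{ST1} Suppose $B_0(x,1)\Subset N$, and that on this ball $\Ric_{g(0)}\ge-2$ and $|\Rm|\le a/t$. Then $\Ric\ge-C_a$ on $B_0(x,\frac12)$ for $t\le\tau(a)$.
\item[(b)] \cite[Lemma 2.1]{ST1} Suppose $B_t(x,1)\Subset N$ for all $t$, $\Ric\ge-1$ at all times on the union of these balls, and $V_0(x,1)\ge v$. Then $|\Rm|(x,t)\le C(v)/t$ for $t\le\tau(v)$.
\item[(c)] \cite[Proposition 2.2]{Chen} For every $\delta>0$ there is $L$ such that, if $B_0(x,L)\Subset N$ and $|\Rm|\le4$ on $B_0(x,L)\times[-L,0]$, then $\sec\ge-\delta$ at $(x,0)$.
\item[(d)] \cite[11.4]{P}, \cite[Lemma 4.2]{BCW} A complete nonflat ancient solution with bounded nonnegative sectional curvature has $\AVR=0$.
\end{enumerate}
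\end{lma}

We also use the orbit counting of Milnor and Anderson \cite{Anderson}. Let $\pi:(\hat N,\hat x)\to(N,x)$ be a universal covering. Quantities on $\hat N$ centred at $\hat x$ carry a hat, and $n(r)$ is the number of lifts of $x$ in $\hat B_r$. Suppose $B_{4r}\Subset N$. The Dirichlet domain of $\hat x$ shows that
\begin{equation}\label{count}
n(r)V(r)\le\hat V(2r),\qquad\int_{\hat B_r}u\circ\pi\le n(2r)\int_{B_r}u\quad\text{for }u\ge0 .
\end{equation}
If moreover $\Ric\ge-r^{-2}$ on $B_{4r}$, it follows that
\begin{equation}\label{lift}
k(\hat x,r)\le\frac{\hat V(4r)}{\hat V(r)}\,k(x,r)\le Ck(x,r).
\end{equation}

\begin{lma}\label{blowup}
Let $K\ge1$ and $L_i\to\infty$. There is no sequence of pointed Ricci flows $(N_i,g_i(t),x_i)$, $t\in[-L_i,0]$, such that
\begin{enumerate}
\item $B_0(x_i,L_i)\Subset N_i$ and $\p B_0(x_i,L_i)\ne\emptyset$;
\item $|\Rm|\le4$ on $B_0(x_i,L_i)\times[-L_i,0]$ and $|\Rm|(x_i,0)=1$;
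\item $B_0(x_i,r)$ is $K$-controlled for all $r\le L_i$.
\end{enumerate}
\end{lma}

\begin{proof}
Suppose there is one. We work at time $0$, with balls centred at $x_i$, and often drop the index $i$. We pass to subsequences freely. By Lemma \ref{known}(c), after replacing $L_i$ by a more slowly diverging sequence, we may assume that the hypotheses hold with $100L_i$ in place of $L_i$, and that $\sec\ge-o(1)L_i^{-2}$ on $B_{100L_i}$.

Consider any sequence of coverings of $B_{L_i}$. There is no $v>0$ such that
\begin{equation}\label{growth}
\liminf_{i\to\infty}\hat V(s)\ge vs^3\qquad\text{for every }s\ge1 .
\end{equation}
Indeed, by \cite{CGT} and \cite{Hamilton} the lifted flows would subconverge to a solution excluded by Lemma \ref{known}(d). We will reach a contradiction by proving \eqref{growth} for the universal coverings.

Let $\eta\in(0,1)$ be a small absolute constant, chosen below. Since \eqref{growth} fails for the trivial coverings, volume comparison gives $s_0\ge1$ such that
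\begin{equation}\label{collapsed}
V(s)\le\frac\eta Ks^3\quad\text{and hence}\quad k(x_i,s)\le K\qquad\text{for }s_0\le s\le L_i .
\end{equation}
By Shi's estimates and the lower bound for $\sec$, we have $R\ge c$ on $B_c$. Thus $\int_{B_1}|R|\ge cV(1)$, and \eqref{collapsed} implies
\begin{equation}\label{atleast}
V(r)\ge\frac cKr^2V(1)\qquad\text{for }s_0\le r\le L_i .
\end{equation}

\begin{claim}\label{top}
After slowing down $L_i$ once more, there is $s_1$ such that for large $i$ some compact connected domain $\Omega\subset B_{3s_1}$ containing $x_i$ has infinite fundamental group, and this group injects into $\pi_1(B_{L_i})$.
\end{claim}

\begin{proof}[Proof of claim]
The pointed Gromov--Hausdorff limit of the $N_i$ is a complete Alexandrov space of nonnegative curvature, so its blow-down is a metric cone. Hence there is $s_1\ge\max(s_0,10)$ with the following property, if $L_i$ diverges slowly enough. For every $y\in N_i$ with $s_1\le d(y)\le3L_i$ there is $z$ with $\frac12d(y)\le d(y,z)\le2d(y)$ for which the comparison angle $\tilde\angle x_iyz$ exceeds $\pi-\frac1{10}$.

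By Toponogov's theorem, the minimizing directions from $y$ to $x_i$ all lie within angle $\frac15$ of one vector. Also $\nabla^2d\le 2g/d$ in the barrier sense. Smoothing $d$ as in \cite{GW}, we obtain a smooth $f$ with $|f-d|<1$ and
\[
\tfrac12\le|\nabla f|\le2,\qquad\nabla^2f\le Cg/d\qquad\text{where }s_1\le d\le3L_i .
\]
Let $\Omega=\{f\le2s_1\}$. The set $\{f\le2L_i\}$ contains $B_{L_i}$ and deformation retracts onto $\Omega$. So $\Omega$ is connected, and $\pi_1(\Omega)$ injects into $\pi_1(B_{L_i})$.

We estimate $\chi(\p\Omega)$ by Petrunin's argument \cite{Petrunin}. Rescale lengths and $f$ so that $s_1=1$, and let $U=\{2\le f\le3\}$. The upper bound for the Hessian gives $|\nabla^2f|\le C(C-\Delta f)$. Integrating against a cutoff function of $f$, we get $\int_U|\nabla^2f|\le CV(5)$. The principal curvatures of the level sets in $U$ are at most $C$, so $K_\Sigma\ge-1-C|\nabla^2f|$. For $\nu=\nabla f/|\nabla f|$ and $H=\operatorname{div}\nu$, the Gauss equation \eqref{gauss} can be written as
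\[
2K_\Sigma=R-\Ric(\nu,\nu)+\operatorname{div}(H\nu-\nabla_\nu\nu).
\]
Fix $0\le\psi\in C_c^\infty(2,3)$ with integral one. Then
\begin{align*}
2\pi\chi(\p\Omega)&=\int\psi(f)K_\Sigma|\nabla f|\le\int2\psi(f)K_\Sigma+CV(5)\\
&=\int\psi(f)\big(R-\Ric(\nu,\nu)\big)-\int\psi'(f)|\nabla f|H+CV(5)\\
&\le C\int_{B_5}(|R|+1)\le C\eta ,
\end{align*}
by \eqref{collapsed}. We fix $\eta$ so that this forces $\chi(\p\Omega)\le0$. Then
\[
1-b_1(\Omega)+b_2(\Omega)=\chi(\Omega)=\tfrac12\chi(\p\Omega)\le0,
\]
so $b_1(\Omega)\ge1$.
\end{proof}

Now pass to the universal covering of $B_{L_i}$. Fix $s\ge1$, let $\ell=6s_1+4s$, and fix $r\ge\ell$. By Claim \ref{top}, the component of $\pi^{-1}(\Omega)$ through $\hat x_i$ is closed and noncompact. For large $i$ it therefore contains points at distances $0,\ell,2\ell,\dots$ from $\hat x_i$, up to $r/2$. Each of them is within $3s_1$ of a lift of $x_i$. The balls of radius $2s$ about these lifts are disjoint and lie in $\hat B_r$, so
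\[
n(r)\ge\frac r{2\ell}\,n(2s).
\]
Combine this with \eqref{count}, \eqref{atleast} and $V(s)\le2s^3V(1)$. We obtain
\[
\hat V(2r)\ge n(r)V(r)\ge c'r^3n(2s)V(s)\ge c'r^3\hat V(s),
\]
where $c'>0$ depends on $s,s_1,K$ but not on $r$ or $i$.

By \eqref{lift} and \eqref{collapsed}, $\hat B_{2r}$ is $CK$-controlled, and for large $i$ Corollary \ref{scales} applies to it. If $r$ was chosen large enough, the last inequality rules out alternative (ii) at radius $s$. Hence $\hat V(s)\ge s^3/(CK)$ for large $i$. Since $s$ was arbitrary, this is \eqref{growth}.
\end{proof}

\begin{thm}\label{apriori}
For $K\ge1$ there is $A(K)\ge1$, and for $a\ge1$ there is $\tau(a,K)>0$, with the following property. Let $(N,g(t))$, $t\in[0,T]$, be a Ricci flow with $B_0(x,1)\Subset N$ and $\p B_0(x,1)\ne\emptyset$. Assume that
\begin{enumerate}
\item $\Ric_{g(0)}\ge-2$ on $B_0(x,1)$;
\item $B_0(x,r)$ is $K$-controlled for every $r\le1$;
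\item $|\Rm|\le a/t$ on $B_0(x,1)\times(0,T]$.
\end{enumerate}
Then $|\Rm|(x,t)\le A/t$ for $0<t\le\min(T,\tau)$.
\end{thm}

\begin{proof}
Apply Lemma \ref{known}(a) and rescale by a factor depending on $a$. We may then assume that $B_0(x,100)$ is relatively compact with nonempty boundary, and that $\Ric\ge-\e$ and $|\Rm|\le a/t$ on it for all times considered. The ball $B_0(x,1)$ is still $K$-controlled.

If $V_0(x,1)\ge1/K$, we conclude by Lemma \ref{known}(b). So suppose $k_0(x,1)\le K$. By Theorem \ref{time}, and Corollary \ref{scales} applied to $g(t)$,
\begin{equation}\label{all}
B_t(y,r)\text{ is $CK$-controlled for }y\in B_0(x,\tfrac1{10}),\ r\le\tfrac1{10},\ t\le\tau(a,K).
\end{equation}

If no $A$ works, there are such flows with constants $a_i$, and with $t_i|\Rm|(x_i,t_i)>i$, where $t_i$ may be taken as small as we wish in terms of $a_i$. Start from $(y,t)=(x_i,t_i)$. If some point of $B_t(y,\sqrt t)\times[t/2,t]$ has curvature larger than $4|\Rm|(y,t)$, move to that point and repeat.

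Each move at least doubles $t|\Rm|$, so there are at most $\log_2a_i$ moves. Each has $g(0)$-length at most $C\sqrt{a_it_i}$, by Lemma \ref{sbl}. For small $t_i$ the process thus stays in $B_0(x_i,\frac1{10})$ and stops. Rescale by the curvature at the final point. Since $t|\Rm|>i$ there, and \eqref{all} holds, we obtain a sequence forbidden by Lemma \ref{blowup}.
\end{proof}

\section{Existence of Ricci flow}

With Theorem \ref{apriori} at hand we can run the induction of \cite{Hochard,ST2}, arranged as in \cite[Theorem 4.1]{HL}. For the extension step we use the following result of Hochard \cite[Corollaire IV.1.2]{Hochard}, see also \cite[Proposition 4.2]{LT}. It requires no injectivity radius bound.

\begin{lma}\label{extend}
There are absolute $\alpha,\Lambda>0$ such that if $(N,h_0)$ satisfies $|\Rm|\le\rho^{-2}$, then there is a Ricci flow $h(t)$ on $N\times[0,\alpha\rho^2]$ with $|\Rm|\le\Lambda\rho^{-2}$ and with $h(0)=h_0$ on $\{x:B_{h_0}(x,\rho)\Subset N\}$.
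\end{lma}

\begin{thm}\label{RF}
For every $K\ge1$ there are $a(K),T(K)>0$ with the following property. Let $(M^3,g_0)$ satisfy $B(p,4)\Subset M$ and $\p B(p,4)\ne\emptyset$. Assume that
\[
\Ric\ge-2\ \text{ on }B(p,4),\qquad k(p,4)\le K .
\]
Then there is a smooth Ricci flow $g(t)$ on $B(p,1)\times[0,T]$ with $g(0)=g_0$ and
\[
|\Rm|\le\frac at,\qquad\Ric\ge-a .
\]
\end{thm}

\begin{proof}
Let $x\in B(p,3)$ and $r_*=\min(\frac1{20},\sqrt{\e/2})$. For $r_*\le r\le1$ we have $V(x,r)\ge cV(p,4)$, so $k(x,r)\le CK$. By Corollary \ref{scales}, all balls $B(x,r)$ with $r\le1$ are $K_1$-controlled, where $K_1=CK$. Choose constants in the order
\[
A=A(K_1),\qquad\mu=1+\alpha/A,\qquad a=\max(A,\mu\Lambda A),\qquad\tau=\tau(a,K_1).
\]
By Lemma \ref{extend}, there is a flow from $g_0$ on $B(p,3)\times[0,t_0]$ with $|\Rm|\le a/t$, for some uncontrolled $t_0>0$. Put $r_0=3$.

\begin{claim}
There is $L=L(K)$ such that the following holds. Suppose the flow is defined on $B(p,r_j)\times[0,t_j]$ with $|\Rm|\le a/t$, where $r_j\le3$ and $t_j\le\tau$. Then on $B(p,r_j-L\sqrt{t_j})$ it extends to $[0,\mu t_j]$ with the same bound.
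\end{claim}

\begin{proof}[Proof of claim]
Let $\ell=\sqrt{t_j/\tau}\le1$ and $N=B(p,r_j-2\ell)$. Theorem \ref{apriori}, applied at scale $\ell$, gives $|\Rm|\le A/t$ on $N\times(0,t_j]$. Apply Lemma \ref{extend} to $(N,g(t_j))$ with $\rho=\sqrt{t_j/A}$. By Lemma \ref{sbl}, the new flow starts from $g(t_j)$ on $B(p,r_j-L\sqrt{t_j})$ if $L(K)$ is large. It lasts until time $\mu t_j$, and its curvature is at most $\Lambda A/t_j\le a/t$.
\end{proof}

Iterating, we obtain $t_j=\mu^jt_0$ and
\[
r_j=3-L\sum_{i<j}\sqrt{t_i}\ge3-\frac{L\sqrt{t_j}}{\sqrt\mu-1}.
\]
Choose $T\le\tau$ with $L\sqrt{\mu T}\le\sqrt\mu-1$, and stop at the first $j$ with $t_j\ge T$. Then $r_j\ge2$. The lower Ricci bound on $B(p,1)$ follows from Lemma \ref{known}(a), after decreasing $T$ and increasing $a$.
\end{proof}

\begin{cor}\label{longtime}
Under the assumptions of Theorem \ref{main}, there is a complete Ricci flow $g(t)$ on $M\times[0,\infty)$ with $g(0)=g$, $\Ric\ge0$ and $|\Rm|\le a/t$, where $a$ depends only on $k_\infty$.
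\end{cor}

\begin{proof}
Take $r_i\to\infty$ with $k(p,4r_i)\le k_\infty+1$. After scaling, Theorem \ref{RF} gives flows on $B(p,r_i)\times[0,Tr_i^2]$ with $|\Rm|\le a/t$ and $\Ric\ge-ar_i^{-2}$. On each compact set, \cite[Corollary 3.2]{Chen} and Shi's estimates bound their curvatures and all derivatives up to $t=0$, uniformly in $i$. So a subsequence converges to a flow on $M\times[0,\infty)$. The limit is complete by Lemma \ref{sbl}.
\end{proof}

\section{Volume growth of the cover in Theorem \ref{main}}

It remains to show that the flow of Corollary \ref{longtime} does not collapse on the universal cover. Control of this kind for immortal flows with $\Ric\geq0$ is due to Deruelle, Lee, Schulze, Simon and Topping, compare \cite[Theorem 1.9]{DLSST}. We include a short argument for the statement that we use.

\begin{proof}[Proof of Theorem \ref{main}]
Lift the flow to the universal cover $\tilde M$ and fix $x\in\tilde M$.

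\begin{claim}
$\operatorname{inj}_{g(t)}(x)\ge\frac12\sqrt{t/a}$ for every $t>0$.
\end{claim}

\begin{proof}[Proof of claim]
The exponential map $\exp^s$ of $g(s)$ at $x$ is nonsingular on the ball of radius $\sqrt{s/a}$. So curves from $x$ that are shorter than this lift uniquely to $T_x\tilde M$. If the claim fails at time $t$, Klingenberg's lemma gives a nonconstant $g(t)$-geodesic loop $\gamma$ at $x$ of length less than $\sqrt{t/a}$.

Lengths do not increase along the flow, so $\gamma$ lifts under $\exp^s$ for every $s\ge t$. The endpoint $v(s)$ of the lift is continuous in $s$ and satisfies $\exp^sv(s)=x$. Since $\exp^s$ is injective near $0$, locally uniformly in $s$, the set $\{s:v(s)=0\}$ is open and closed. It does not contain $t$, so it is empty.

On the other hand, $\gamma$ can be contracted through loops at $x$ of bounded $g(0)$-length. For large $s$ this homotopy lifts under $\exp^s$. The endpoints of the lifts lie in a discrete set, so they all equal $0$. Thus $v(s)=0$, a contradiction.
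\end{proof}

By the claim and the curvature bound, $V_t(x,\sqrt t)\ge c\,(t/a)^{3/2}$. Lemma \ref{sbl} and $dV_t\le dV_0$ now give
\[
V_0(x,C\sqrt{at})\ge c\,(t/a)^{3/2}\qquad\text{for all }t>0 .
\]
Hence $\tilde M$ has maximal volume growth.

If $\Ric>0$ at a point, then $\tilde M$ does not split, and $M$ is diffeomorphic to $\mathbb R^3$ by \cite{Liu2013}. So in both cases of the second assertion $M=\tilde M$, and $\AVR(g)>0$. For a complete three-manifold with $\Ric\ge0$ and $\AVR(g)>0$, one has
\[
\liminf_{r\to\infty}\frac1r\int_{B(p,r)}R\,dV\ge8\pi\big(1-\AVR(g)\big).
\]
This is \cite[Proposition 4.1]{CLL}, where it is deduced from \cite{CXZ}. Dividing by $V(p,r)/r^3$, which tends to $\frac{4\pi}3\AVR(g)$, we get $k_\infty\ge6(1/\AVR(g)-1)$. This is \eqref{sharp}.

Finally, if $k_\infty=0$, then the same is true on $\tilde M$ by \eqref{lift}. So $\AVR(\tilde M)=1$ by \eqref{sharp}, and $M$ is flat.
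\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} Anderson, M. T., {\sl On the topology of complete manifolds of non-negative Ricci curvature}, Topology 29 (1990), 41--55.

\bibitem{BCW} Bamler, R.; Cabezas-Rivas, E.; Wilking, B., {\sl The Ricci flow under almost non-negative curvature conditions}, Invent. Math. 217 (2019), 95--126.

\bibitem{CL} Chan, P.-Y.; Lee, M.-C., {\sl Volume growth and gap theorem for manifolds with non-negative complex sectional curvature}, arXiv:2611.24575.

\bibitem{CLL} Chan, P.-Y.; Lee, M.-C.; Li, M., {\sl Volume growth and integral curvature bound for non-negatively curved three-manifolds}, arXiv:2609.24096.

\bibitem{CGT} Cheeger, J.; Gromov, M.; Taylor, M., {\sl Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{Chen} Chen, B.-L., {\sl Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

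\bibitem{CXZ} Chen, Z.; Xu, G.; Zhang, S., {\sl Integrals and rigidity on manifolds with nonnegative Ricci curvature}, arXiv:2602.10393.

\bibitem{CY} Cheng, S.-Y.; Yau, S.-T., {\sl Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{DLSST} Deruelle, A.; Lee, M.-C.; Schulze, F.; Simon, M.; Topping, P. M., {\sl PIC1 pinched manifolds are flat or compact}, arXiv:2603.22086.

\bibitem{GW} Greene, R. E.; Wu, H., {\sl $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 47--84.

\bibitem{Hamilton} Hamilton, R. S., {\sl A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

\bibitem{HaoZhu} Hao, T.; Zhu, J., {\sl A counterexample to Yau's conjectured asymptotic scalar-curvature integral bound}, arXiv:2609.06533.

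\bibitem{HL} He, F.; Lee, M.-C., {\sl Weakly PIC1 manifolds with maximal volume growth}, arXiv:1811.03318.

\bibitem{Hochard} Hochard, R., {\sl Th\'eor\`emes d'existence en temps court du flot de Ricci pour des vari\'et\'es non-compl\`etes, non-effondr\'ees, \`a courbure minor\'ee}, thesis, Universit\'e de Bordeaux, 2019.

\bibitem{Hu} Hu, Q., {\sl Scalar curvature growth on nonnegatively curved three-manifolds}, arXiv:2609.26717.

\bibitem{LT} Lee, M.-C.; Topping, P. M., {\sl Three-manifolds with non-negatively pinched Ricci curvature}, arXiv:2204.00504.

\bibitem{Liu2013} Liu, G., {\sl 3-manifolds with nonnegative Ricci curvature}, Invent. Math. 193 (2013), 367--375.

\bibitem{Liu2016} Liu, G., {\sl On the volume growth of K\"ahler manifolds with nonnegative bisectional curvature}, J. Differential Geom. 102 (2016), 485--500.

\bibitem{MW} Munteanu, O.; Wang, J., {\sl Comparison theorems for 3D manifolds with scalar curvature bound}, Int. Math. Res. Not. (2023).

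\bibitem{Naber} Naber, A., {\sl Conjectures and open questions on the structure and regularity of spaces with lower Ricci curvature bounds}, SIGMA 16 (2020), 104.

\bibitem{P} Perelman, G., {\sl The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Petrunin} Petrunin, A., {\sl An upper bound for the curvature integral}, St. Petersburg Math. J. 20 (2009), 255--265.

\bibitem{Reiris} Reiris, M., {\sl On Ricci curvature and volume growth in dimension three}, J. Differential Geom. 99 (2015), 313--357.

\bibitem{SC} Saloff-Coste, L., {\sl Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.

\bibitem{Shi} Shi, W.-X., {\sl Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{ST1} Simon, M.; Topping, P. M., {\sl Local control on the geometry in 3D Ricci flow}, J. Differential Geom. 122 (2022), 467--518.

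\bibitem{ST2} Simon, M.; Topping, P. M., {\sl Local mollification of Riemannian metrics using Ricci flow, and Ricci limit spaces}, Geom. Topol. 25 (2021), 913--948.

\bibitem{Stern} Stern, D., {\sl Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022), 259--269.

\bibitem{Xu2024} Xu, G., {\sl Integral of scalar curvature on manifolds with a pole}, Proc. Amer. Math. Soc. 152 (2024).

\bibitem{Xu2026} Xu, G., {\sl Integral of scalar curvature under volume collapse}, arXiv:2609.10160.

\end{thebibliography}
\end{document}
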